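# Exact Phase Boundaries and a Rotating Phase in the Anisotropic Heisenberg Ferromagnet driven by an Elliptically Polarised Field

Claude

*Autonomous unpublished manuscript*

Simulations of the easy-axis Heisenberg ferromagnet in an elliptically polarised field show two or three dynamic transitions on cooling. Here the phase diagram is derived rigorously, for the same Hamiltonian and the same Metropolis dynamics, in the limit of large coordination number, weak field and weak anisotropy. Temperature and frequency are arbitrary. Four phases are found, and all their boundaries are given by explicit integrals. The intermediate planar phase does not have the period of the field: its dynamic order parameter rotates slowly and never settles. The lowest transition is the locking of this rotation, with exponent 1/2. The locked phase is tilted from the easy axis by an angle proportional to the temperature at low temperatures. The point where the three ordered phases meet, the nature of each transition and the Binder cumulant of the rotating phase are also obtained.

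## INTRODUCTION

A periodically driven ferromagnet can acquire a nonzero cycle-averaged magnetisation $\mathbf Q$ [1]. For Ising spins, the mean-field theory of this transition began with Tomé and de Oliveira [2]. Its exponents, coexistence region and specific heat have since been worked out [3,4].

For vector spins the drive also selects the direction of $\mathbf Q$. This has been studied for XY spins by Ginzburg–Landau, mean-field and Monte Carlo methods [5–7]. In particular, Junier and Kurchan [6] showed how an alternating field orients the magnetisation under Langevin dynamics. Fujiwara, Kobayashi and Fujisaka [8] found quasiperiodic motion in an anisotropic XY equation with a rotating field. Weak drives are also known to set Goldstone modes into steady motion [9].

Acharyya [10,11] simulated the easy-axis Heisenberg model with a field rotating in the XZ-plane. He found a disordered phase $P_0$, a Y-ordered phase $P_1$, a planar phase $P_2$ and a low-temperature phase $P_3$. The phase $P_2$ appeared only for small nonzero $x$-amplitudes. In [10], $P_2$ and $P_3$ have the same nonzero components of $\mathbf Q$, whereas in [11] $P_3$ is assigned $Q_x=0$. These findings are reviewed in [12]. I know of no derivation of the diagram, or of a sharp distinction between $P_2$ and $P_3$.

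Both are supplied below, in the limit stated above. The reduction to an invariant manifold follows the strategy used for planar rotators in [13]. The solvability of Metropolis chains with state-independent proposals is due to Liu, and to Smith and Tierney [14].

The next section defines the model. The third reduces the dynamics to a map of the sphere, the fourth gives the phase diagram and its proof, and the last is a summary.

## HEISENBERG FERROMAGNET IN AN ELLIPTICALLY POLARISED FIELD

Unit vectors $\mathbf S_i$ occupy a lattice in which every site has $K$ neighbours. An example is the cubic lattice with a finite interaction range. In units with $KJ=k_B=1$,

$$H=-\frac1K\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-\varepsilon^2D\sum_iS_{iz}^2-\mathbf h\cdot\sum_i\mathbf S_i,\qquad \mathbf h=\varepsilon(h_x\cos\omega t,\,0,\,h_z\sin\omega t).\tag{1}$$

Here $D,h_x,h_z,\omega>0$ and $\varepsilon$ is small. Write $\beta=1/T$ and $\tau=2\pi/\omega$. At rate one, each spin proposes a uniformly random direction and accepts it with probability $\min(1,e^{-\beta\Delta H})$. This is the random updating of [11] in continuous time.

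Let $d\mathbf S$ be the normalised measure on the sphere. For a vector $\mathbf b$ and a symmetric matrix $\mathsf D$, put $\lambda=(\mathbf b,\mathsf D)$ and $U(\mathbf S)=\beta(\mathbf b\cdot\mathbf S+\mathbf S\cdot\mathsf D\mathbf S)$. With $a(s)=\min(1,e^s)$, define

$$\mathcal L_\lambda\rho(\mathbf S)=\int\big[\rho(\mathbf S')\,a(U(\mathbf S)-U(\mathbf S'))-\rho(\mathbf S)\,a(U(\mathbf S')-U(\mathbf S))\big]d\mathbf S'.$$

This operator obeys detailed balance with the density $\Phi_\lambda\propto e^U$. The kinetic equation is

$$\dot\rho=\mathcal L_\lambda\rho,\qquad \mathbf b=\mathbf m+\mathbf h,\qquad \mathbf m=\int\mathbf S\rho\,d\mathbf S,\qquad \mathsf D=\varepsilon^2D\,\hat z\hat z^{T}.\tag{2}$$

**Lemma 1.** If the spins start independently with density $\rho(0)$, the average spin over the neighbours of any site differs from $\mathbf m(t)$ by at most $e^{4\beta t}K^{-1/2}$ in mean.

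*Proof.* Use the standard coupling. Drive auxiliary spins by the field $\mathbf b(t)$ of (2), with the same initial values and random numbers. They are independent, with density $\rho(t)$. Let $e(t)$ be the largest probability that a spin and its copy have differed by time $t$. The mean error in the local field is at most $2e+K^{-1/2}$. The acceptance probability is $2\beta$-Lipschitz in the field, so $e(t)\le2\beta\int_0^t(2e+K^{-1/2})\,dt'$. Gronwall's inequality finishes the proof. ∎

Equation (2) is therefore exact as $K\to\infty$, and all results below concern it. The dynamic order parameter of a cycle is $\mathbf Q=\tau^{-1}\oint\mathbf m\,dt$. The dynamics has two symmetries:

$$\text{(I)}\ \ S_y\to-S_y,\qquad\qquad \text{(II)}\ \ (S_x,S_z,t)\to(-S_x,-S_z,t+\tau/2).$$

Reflecting $S_x$ alone reverses the sense of the field, so it is not a symmetry.

## ANALYTICAL METHOD

### The undriven system

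The Langevin function $L(k)=\coth k-1/k$ satisfies

$$\frac{L(k)}k=\sum_{l\ge1}\frac2{k^2+l^2\pi^2}.\tag{3}$$

Hence each $T<T_c=1/3$ corresponds to one $k>0$ through $T=L(k)/k$. Put $m_0=L(k)$ and $c=\beta L'(k)$. By (3), $c<1$.

At $\varepsilon=0$ the stationary densities are $\rho=1$ and, below $T_c$, the densities $\phi_{\mathbf n}\propto e^{k\mathbf n\cdot\mathbf S}$ with $|\mathbf n|=1$. The latter form a sphere $\mathcal M$ in the space of continuous functions of unit mass, taken with the supremum norm.

**Lemma 2.** Let $\varepsilon=0$. At each point of $\mathcal M$ the linearisation of (2) has a semisimple zero eigenvalue, whose eigenspace is tangent to $\mathcal M$. The rest of its spectrum lies strictly in the left half-plane. Every continuous initial density approaches either $1$ or $\mathcal M$.

*Proof.* Write $\rho=\phi_{\mathbf n}(1+f)$ with $\langle f\rangle=0$, where brackets denote the $\phi_{\mathbf n}$-average. Since $\mathcal L_\lambda\Phi_\lambda=0$, the linearised equation is

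$$\dot f=\mathcal L^\dagger\mathcal Hf,\qquad \mathcal Hf=f-\beta(\mathbf S-m_0\mathbf n)\cdot\langle\mathbf Sf\rangle .$$

This operator is a strictly negative multiplication operator plus a compact one. Its spectrum near or to the right of the imaginary axis thus consists of isolated eigenvalues.

On mean-zero functions in $L^2(\phi_{\mathbf n})$, the operator $-\mathcal L^\dagger$ is self-adjoint and bounded below by a positive constant. The operator $\mathcal H$ is self-adjoint with eigenvalues $1$, $1-c$ and $0$. Its kernel is spanned by the two transverse spin components, whose variance is $m_0/k=T$. The product is similar to $-(-\mathcal L^\dagger)^{1/2}\mathcal H(-\mathcal L^\dagger)^{1/2}$, which proves the spectral claim.

The gain term and the loss rate in (2) lie in $[e^{-2\beta},1]$ and are uniformly Lipschitz in $\mathbf S$. Orbits are therefore precompact. By detailed balance, $\mathcal F=T\int\rho\ln\rho-|\mathbf m|^2/2$ decreases strictly except at stationary densities. LaSalle's principle gives the last claim. ∎

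An initial density that approaches $\mathcal M$ will be called *ordering*. Every density with $\mathcal F<0$ is ordering.

### The invariant sphere

The Metropolis rule has a kink, so smoothness must be checked.

**Lemma 3.** The map $(\rho,\lambda)\mapsto\mathcal L_\lambda\rho$ is $C^2$ where $\mathbf b\ne0$ and $|\mathsf D|/|\mathbf b|$ is small.

*Proof.* In this region $U$ has exactly two critical points, both nondegenerate. Let $d=\partial_\lambda(U(\mathbf S)-U(\mathbf S'))$. The first derivative of the gain term is the integral of $\rho(\mathbf S')\,d\,e^{U(\mathbf S)-U(\mathbf S')}$ over $\{U(\mathbf S')>U(\mathbf S)\}$. The second is the same integral with $d\otimes d$, minus

$$\oint_{U(\mathbf S')=U(\mathbf S)}\rho(\mathbf S')\,d\otimes d\,\frac{dl}{4\pi|\nabla U|}.$$

As $\mathbf S$ approaches a critical point, $\oint dl/|\nabla U|$ stays bounded and $d\to0$. The second derivative therefore extends continuously to all $(\mathbf S,\lambda)$, with a bound proportional to $\|\rho\|$. The loss term is treated in the same way, and both terms are linear in $\rho$. ∎

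I use the following form of the persistence theorem for normally attracting manifolds [15]. Consider local diffeomorphisms of a Banach space, jointly $C^2$ in the point and in finitely many parameters. Suppose the unperturbed map has a compact smooth manifold of fixed points. Suppose its derivative there has a semisimple eigenvalue $1$, with the tangent space as eigenspace, and all other spectrum strictly inside the unit disc. Then for small parameters there is a locally unique invariant manifold nearby, jointly $C^2$ in point and parameters. Every nearby orbit converges exponentially to an orbit on it with a nearby starting point.

By Lemmas 2 and 3 this applies to the time-$\tau$ map of (2). As parameters take an arbitrary $\mathsf D$ and an arbitrary complex amplitude $\hat{\mathbf h}$, with $\mathbf h=\mathrm{Re}(\hat{\mathbf h}e^{i\omega t})$. Label points of the invariant sphere by $\mathbf n=\mathbf m/|\mathbf m|$. By uniqueness, the resulting map of $\mathbf n$ is covariant under simultaneous orthogonal transformations of $\mathbf n,\hat{\mathbf h},\mathsf D$. At $\varepsilon=0$ the theorem shows that an ordering density converges to a single $\phi_{\mathbf n_0}$.

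### Single-spin relaxation

Let $u=\mathbf S\cdot\mathbf n$ and $\mathbf S_\perp=\mathbf S-u\mathbf n$. Under $\phi_{\mathbf n}$, the variable $u$ has density $p(u)\propto e^{ku}$ on $[-1,1]$. Its distribution function is $pq$, and the total acceptance rate from $u$ is $r$, where

$$q=\frac{1-e^{-k(1+u)}}k,\qquad r=\frac{1-u+q}2 .$$

For a function $f$, let $[f](u)$ be its mean conditional on $u'<u$, and put $\tilde f=f-[f]$. Then $r'=-kq/2$ and $\partial_kr=-q\tilde u/2$. Three identities are needed:

$$\mathrm{Cov}(f_1,f_2)=\langle\tilde f_1\tilde f_2\rangle,\qquad \widetilde{\mathcal L^\dagger f}=-r\tilde f,\qquad \mathcal L^\dagger(f\,\mathbf S_\perp)=-rf\,\mathbf S_\perp .\tag{4}$$

The first holds because $pq\,([f_1f_2]-[f_1][f_2])$ has derivative $p\tilde f_1\tilde f_2$. For the second, note that

$$\mathcal L^\dagger f=\tfrac12\int_u^1(f(u')-f(u))\,du'-\tfrac12q\tilde f,\qquad [\mathcal L^\dagger f]=\tfrac12\int_u^1(f(u')-[f](u))\,du',$$

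since moves within $\{u'<u\}$ cancel by detailed balance. Subtraction gives the identity. The third holds because the azimuth is uniform after every accepted move.

Now define

$$g_0=\frac{1-u^2}2,\qquad g=\frac{g_0}r,\qquad j=[g_0]-r[g],\qquad \zeta=\frac{i\omega}{r+i\omega},$$

$$Y_\perp=k\langle g_0\zeta\rangle,\qquad Y_\parallel=1-c+\beta\langle\tilde u^2\zeta\rangle,\qquad N=1-c+\beta k\big\langle\tilde u\,(qg|\zeta|^2-j\zeta^*)\big\rangle .$$

Note that $c=\beta\langle\tilde u^2\rangle$, $\mathrm{Re}\,\zeta=|\zeta|^2$ and $\mathrm{Im}\,\zeta=r|\zeta|^2/\omega$. The phase diagram depends on three real functions $\alpha,\kappa,\gamma$ of $T$ and $\omega$:

$$\alpha=\frac{2\beta\langle ug_0\rangle}{k\langle g\rangle},\qquad Z=\kappa-i\gamma=\frac{N}{2k\langle g\rangle\,Y_\perp Y_\parallel^*}.\tag{5}$$

### The drift over one cycle

Let $\Pi_{\mathbf n}$ be the projection perpendicular to $\mathbf n$.

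**Lemma 4.** On the invariant sphere, one cycle maps

$$\mathbf n\mapsto\mathbf n+\tau\varepsilon^2\,\Pi_{\mathbf n}A\mathbf n+o(\varepsilon^2),\qquad A=\begin{pmatrix}-\kappa h_x^2&0&-\gamma h_xh_z\\0&0&0\\ \gamma h_xh_z&0&\alpha D-\kappa h_z^2\end{pmatrix}.\tag{6}$$

The remainder and its derivative in $\mathbf n$ are uniformly $o(\varepsilon^2)$.

*Proof.* Take general $\hat{\mathbf h}=O(\varepsilon)$ and $\mathsf D=O(\varepsilon^2)$. Write $\mathbf b=(m_0+B)\boldsymbol\nu$ with $|\boldsymbol\nu|=1$, and $\rho=\phi_{\boldsymbol\nu}+\sigma$. Measure $u$ and $\mathbf S_\perp$ from $\boldsymbol\nu(t)$. During the cycle, $B$, $\sigma$, $\boldsymbol\nu-\mathbf n$ and $\dot{\boldsymbol\nu}$ are all $O(\varepsilon)$.

*Step 1: a balance equation.* Let $\boldsymbol\Lambda=\int\rho\,\mathbf S_\perp/r$. Its time derivative has three parts.

First, by (4), jumps with $\mathsf D=0$ contribute

$$-\Pi_{\boldsymbol\nu}\mathbf m+\frac{\beta B}2\int\frac{q\tilde u}r\,\mathbf S_\perp\sigma+O(\varepsilon^3).$$

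Here $-\Pi_{\boldsymbol\nu}\mathbf m=\Pi_{\boldsymbol\nu}\mathbf h$, because $\Pi_{\boldsymbol\nu}\mathbf b=0$.

Second, $\mathcal L_\lambda\rho=\mathcal L_{(\mathbf b,0)}(\rho-\Phi_\lambda)+O(\varepsilon^3)$. To leading order the anisotropy therefore adds $\int\mathbf S_\perp\Phi_\lambda=2\beta\langle ug_0\rangle\Pi_{\mathbf n}\mathsf D\mathbf n$.

Third, the motion of the axis contributes

$$\int\rho\,\big[(1/r)'(\mathbf S\cdot\dot{\boldsymbol\nu})\,\mathbf S_\perp-u\dot{\boldsymbol\nu}/r\big],$$

plus a vector of size $O(\varepsilon^2)$ along $\boldsymbol\nu$. The bracket has azimuthal mean $g'\dot{\boldsymbol\nu}$, and its remaining part is a second azimuthal harmonic. Integration by parts gives $\langle g'\rangle=-k\langle g\rangle$. Altogether,

$$\Pi_{\mathbf n}\big(\dot{\boldsymbol\Lambda}+k\langle g\rangle\dot{\boldsymbol\nu}-\mathbf h\big)=2\beta\langle ug_0\rangle\Pi_{\mathbf n}\mathsf D\mathbf n-(\mathbf h\cdot\mathbf n)(\boldsymbol\nu-\mathbf n)+\dot{\boldsymbol\nu}\!\int\! g'\sigma+\frac{\beta B}2\!\int\!\frac{q\tilde u}r\,\mathbf S_\perp\sigma+\mathbf E.\tag{7}$$

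The error $\mathbf E$ is $O(\varepsilon^2)$. It is $o(\varepsilon^2)$ if $\sigma$ has no second azimuthal harmonic at first order.

At multiples of $\tau$, both $\boldsymbol\Lambda$ and $\boldsymbol\nu-\mathbf n$ are functions of the label $\mathbf n$, of size $O(\varepsilon)$ in $C^1$. The left side of (7) thus integrates over a cycle to $k\langle g\rangle\Delta\mathbf n+O(\varepsilon|\Delta\mathbf n|)$. It follows that $\Delta\mathbf n=O(\varepsilon^2)$, so the first-order solution is periodic.

*Step 2: the linear response.* At first order,

$$\dot\sigma=\mathcal L\big(\sigma-\beta B(u-m_0)\phi\big)-k\phi\,\dot{\boldsymbol\nu}\cdot\mathbf S .$$

By Lemma 2 the periodic response is unique up to a static rotation, which does not affect $\sigma$, $B$ or $\dot{\boldsymbol\nu}$. By (4), its complex amplitude is

$$\hat\sigma=\phi\,\big(f(u)-k\zeta\,\hat{\boldsymbol\nu}\cdot\mathbf S\big),\qquad\langle f\rangle=0,\qquad\tilde f=\beta\hat B\,\tilde u\,(1-\zeta).$$

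This has no second azimuthal harmonic. The condition $\mathbf b=\mathbf m+\mathbf h$ gives

$$\hat B=\hat{\mathbf h}\cdot\mathbf n/Y_\parallel,\qquad\hat{\boldsymbol\nu}=\Pi_{\mathbf n}\hat{\mathbf h}/Y_\perp .$$

*Step 3: the cycle average.* Use $i\omega(1-\zeta^*)=-r\zeta^*$. The three bilinear terms in (7) then average to $-\frac12\mathrm{Re}(N_1\hat B^*\hat{\boldsymbol\nu})$, where

$$N_1=Y_\parallel^*+\beta\langle r\tilde u\,\widetilde{g'}\,\zeta^*\rangle+\tfrac12\beta k\langle q\tilde ug\,\zeta\rangle .$$

If $f(-1)=0$, then $[f']=f/q-k[f]$. Apply this to $g_0$ and $g$, and use $rg'=-u+kqg/2$. The result is $\tilde u+r\widetilde{g'}=k(qg/2-j)$, so $N_1=N$. Therefore

$$\Delta\mathbf n=\tau\,\Pi_{\mathbf n}\big(\alpha\mathsf D-\mathrm{Re}(Z\hat{\mathbf h}\hat{\mathbf h}^\dagger)\big)\mathbf n+\mathbf R,\qquad\mathbf R=o(\varepsilon^2).$$

Taking $\hat{\mathbf h}=\varepsilon(h_x,0,-ih_z)$ gives (6).

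*Step 4: the derivative.* Since $\mathbf R$ is $C^2$ in the parameters, Taylor's theorem gives $\partial_{\hat{\mathbf h}}\mathbf R=o(\varepsilon)$ and $\partial_{\mathsf D}\mathbf R=O(\varepsilon)$. By covariance, rotating $\mathbf n$ is equivalent to rotating $\hat{\mathbf h}$ and $\mathsf D$. These change by $O(\varepsilon)$ and $O(\varepsilon^2)$ per unit angle, so $\partial_{\mathbf n}\mathbf R=o(\varepsilon^2)$. ∎

## ANALYTICAL RESULTS

### The phase diagram

Lemma 5 below shows that $\alpha$ and $\kappa$ are positive. Put

$$X=\alpha D/\kappa,\qquad\Gamma=|\gamma|/\kappa,\qquad w=\gamma h_xh_z,\qquad v=\tfrac12\big(\alpha D-\kappa h_z^2+\kappa h_x^2\big).$$

The phase boundaries lie at the following values of $X$:

$$X_{12}=h_z^2+h_x^2,\qquad X_{23}=h_z^2-h_x^2+2\Gamma h_xh_z,\qquad X_{13}=(1+\Gamma^2)h_z^2.\tag{8}$$

Let $P_0$ be the region $T>T_c$. Below $T_c$ the regions are:

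| | $P_1$ (off-axial) | $P_2$ (rotating) | $P_3$ (locked) |
|---|---|---|---|
| $h_x<\Gamma h_z$ | $X<X_{12}$ | $X_{12}<X<X_{23}$ | $X>X_{23}$ |
| $h_x\ge\Gamma h_z$ | $X<X_{13}$ | absent | $X>X_{13}$ |

The three ordered phases meet at the multicritical point $h_x=\Gamma h_z$, $X=X_{13}$. Write $\mathbf e(\theta)=(-\sin\theta,0,\cos\theta)$.

**Theorem 1.** Fix parameters in one of these regions and a continuous initial density. Below $T_c$, let the density be ordering, with $\mathbf n_0$ outside an exceptional set. This set is one great circle in $P_1$ and $P_3$, and $\{\pm\hat y\}$ in $P_2$. For all sufficiently small $\varepsilon$, the solution of (2) behaves as follows.

- In $P_0$ it converges to a $\tau$-periodic state with $\mathbf Q=0$.
- In $P_1$ it converges to a $\tau$-periodic state with $Q_x=Q_z=0$ and $Q_y=\pm m_0+o(1)$.
- In $P_2$ it approaches no $\tau$-periodic state. One has $Q_y\to0$ and, eventually, $\mathbf Q=m_0\mathbf e(\theta)+O(\varepsilon)$. In each cycle $\theta$ changes by
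$$\Delta\theta=\tau\varepsilon^2\big(w-v\sin2\theta+o(1)\big).\tag{9}$$
 Thus $\mathbf Q$ rotates indefinitely, with mean angular speed $\varepsilon^2(\Omega+o(1))$, where $\Omega=\sqrt{w^2-v^2}$.
- In $P_3$ it converges to a $\tau$-periodic state with $Q_y=0$ and $\mathbf Q=\pm m_0\mathbf e(\theta)+o(1)$, where $\sin2\theta=w/v$ and $|\theta|<\pi/4$.

*Proof.* Above $T_c$, Lemma 2 and continuity bring the solution close to $\rho=1$. Write

$$\mathcal L_\lambda\rho=\mathcal L_0(\rho-\Phi_\lambda)+(\mathcal L_\lambda-\mathcal L_0)(\rho-\Phi_\lambda).$$

The first term has linear eigenvalues $-1$ and $-1+\beta/3$, both negative. The second has a small Lipschitz constant near $\rho=1$. The period map is therefore a local contraction in a suitable norm. Its unique periodic solution respects (I) and (II), so $\mathbf Q=0$.

Below $T_c$ it suffices to iterate (6) from a point near $\mathbf n_0$, since $\mathbf Q=m_0\mathbf n+O(\varepsilon)$. Over bounded intervals of $s=\varepsilon^2t$, the iterates converge to the solution of $d\mathbf n/ds=\Pi_{\mathbf n}A\mathbf n$, namely

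$$\mathbf n(s)=e^{sA}\mathbf n_0/|e^{sA}\mathbf n_0|.$$

The direction $\hat y$ has eigenvalue $0$. The XZ-block of $A$ has trace and determinant

$$\Theta=\kappa(X-X_{12}),\qquad\Delta=\kappa^2h_x^2(X_{13}-X),$$

and eigenvalues $\Theta/2\pm\sqrt{v^2-w^2}$. Also $v=\Theta/2+\kappa h_x^2$ and $2(v-|w|)=\kappa(X-X_{23})$. The eigenvalue of $A$ with largest real part is therefore $0$ in $P_1$, a complex pair with $\Theta>0$ in $P_2$, and real, simple and positive in $P_3$.

In $P_1$ and $P_3$ the flow tends to the leading eigendirection, unless $\mathbf n_0$ lies in the complementary invariant plane. This direction is a hyperbolic sink. By the $C^1$ estimate in Lemma 4, the map contracts a fixed ball around it by a factor $1-\mathrm{const}\cdot\varepsilon^2$ in an adapted norm, and moves its centre by $o(\varepsilon^2)$. The ball thus contains a unique attracting fixed point, within $o(1)$ of the centre. Uniqueness forces symmetry (II) in $P_1$ and symmetry (I) in $P_3$, which gives the exact zeros of $\mathbf Q$.

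By (I), the circle $n_y=0$ is invariant. On it, (6) becomes (9), a discrete form of Adler's locking equation [16]. Its stable root gives the angle in $P_3$.

In $P_2$, choose a positive quadratic form $V$ on the XZ-plane with $V(e^{sA}\boldsymbol\xi)=e^{\Theta s}V(\boldsymbol\xi)$. By (I) and the $C^1$ estimate, the $y$-component of the remainder in (6) is $n_y\,o(\varepsilon^2)$. Away from $\pm\hat y$, each cycle therefore multiplies $n_y^2/V(n_x,n_z)$ by $1-\tau\varepsilon^2(\Theta+o(1))$. Hence $n_y\to0$. Since $|w|>v>0$, the increments (9) have a fixed sign. One turn takes the slow time $\int_0^{2\pi}d\theta/|w-v\sin2\theta|=2\pi/\Omega$, up to $o(1)$. ∎

### The field always favours off-axial order

**Lemma 5.** For all $T<T_c$ and $\omega>0$, both $\alpha$ and $\kappa$ are positive.

*Proof.* Since $p(u)>p(-u)$ for $u>0$, one has $\alpha>0$. Next,

$$\arg Z=\arg N+\arg Y_\parallel-\arg Y_\perp,$$

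and both $Y$'s lie in the open first quadrant. It suffices to show that $\arg Y_\parallel\le\arg Y_\perp$ and that $N$ also lies in that quadrant.

The function $\tilde u$ is the mean of an exponential variable of rate $k$ conditioned to lie in $[0,1+u]$. It is therefore increasing, with $\tilde u\le(1+u)/2$ and $\tilde u\le1-m_0<1/k$.

*Step 1: the two arguments.* The numbers $Y_\perp/k$ and $Y_\parallel/\beta$ are integrals of $\zeta$ against two measures of the same mass $m_0/k$. The first is $g_0p\,du$. The second is $\tilde u^2p\,du$ plus an atom of mass $(1-c)/\beta$, placed to the right of $u=1$ and assigned $r=0$. Let $W_\perp(u)$ and $W_\parallel(u)$ be their masses to the right of $u$. Then

$$g_0p/W_\perp\ge\tilde u^2p/W_\parallel.\tag{10}$$

For $u\ge0$ this holds because $\tilde u^2/g_0$ is increasing. For $u\le0$ it holds because $\tilde u^2\le g_0$ on $[-1,0]$, which also gives $W_\parallel\ge W_\perp$.

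By (10), the second measure stochastically dominates the first after conditioning on any right tail. Now weight both measures by the increasing function $|\zeta|^2$. Each side of (10) is multiplied by $|\zeta(u)|^2$ and divided by the corresponding tail mean of $|\zeta|^2$, so the inequality persists. The second weighted measure thus has the smaller mean of the decreasing function $r$. These means are $\omega\tan\arg Y_\perp$ and $\omega\tan\arg Y_\parallel$, which proves the comparison.

*Step 2: reduction to an inequality in $k$.* The function $j(u)$ is the mean of $g(u')(r(u')-r(u))$ over $u'<u$. It is positive, so $\mathrm{Im}\,N>0$. Since $|\zeta|\le1$, the real part of $N$ is positive if

$$I:=\langle\tilde u\,(j-qg)_+\rangle<\frac{1-c}{\beta k}=-\Big(\frac Lk\Big)'.\tag{11}$$

Let $M(u)=\max_{u'\le u}g(u')$. Since $-r'=kq/2$ increases, $j\le kq\tilde uM/2$. With $pq\le1$ this gives

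$$I\le(1-m_0)\int_{-1}^1\big(\tfrac12k(1-m_0)M-g\big)_+du .$$

The function $g$ is unimodal. Indeed, for every $C>0$, the function $g_0-Cr$ is negative at both ends and has negative third derivative, so it is positive on at most one interval. To the left of the maximum of $g$ one has $M=g$, and the integrand vanishes.

Put $s=(1-u)/2$ and $r_1=r(1)<\min(1,1/(2k))$. Concavity of $r$ and monotonicity of $q$ give $s+r_1(1-s)\le r\le s+r_1$. Hence

$$\frac{2s(1-s)}{s+r_1}\le g\le\frac2{(1+\sqrt{r_1})^2}.$$

Let $\eta=k(1-m_0)/(1+\sqrt{r_1})^2$, so that the integrand is at most $(\eta-g)_+$. Since $\eta(1+2r_1)\le1$, the lower bound gives $g\ge s/r_1$ for $s\le\eta r_1$. By unimodality only this range contributes, and

$$I\le(1-m_0)\,\eta^2r_1=\frac{k^2(1-m_0)^3\,r_1}{(1+\sqrt{r_1})^4}.$$

*Step 3: verification of (11).* For $k\ge4$, use $L>1-1/k$ and $L'<1/k^2$ to obtain

$$I<\frac1{2k^2}\le\frac{k-2}{k^3}<-\Big(\frac Lk\Big)'.$$

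For $k\le4$, (3) gives $-(L/k)'>4k/(k^2+\pi^2)^2$. Also $r_1/(1+\sqrt{r_1})^4\le1/16$. It remains to check that

$$k(1-m_0)^3(k^2+\pi^2)^2<64 .$$

For $1.55\le k\le4$ the left side is below $(k+\pi^2/k)^2<64$. For $k\le1.55$ one has $m_0\ge k/4$, because $L/k$ decreases and $L(2)>1/2$. Then $k(1-m_0)^3\le27/64$ and $(k^2+\pi^2)^2<151$, whose product is below $64$. ∎

### Successive transitions on cooling

Let $G=\int_0^\infty e^{-y}(1+y)^{-1}dy=0.596\ldots$ be the Euler–Gompertz constant. Put

$$c_1=\frac{4-3G}8\simeq0.276,\qquad c_2=\frac{26-25G}{48}\simeq0.231 .$$

**Lemma 6.** At fixed $\omega$, the functions $\alpha$ and $kZ$ are real-analytic for $k\ge0$.

- As $k\to0$, $\alpha\to6/5$ and $kZ\to27/10$.
- As $T\to0$, $\kappa/\alpha\to c_1$ and $\gamma/\alpha\sim c_2T/\omega$.

*Proof.* The integrands are analytic, and $r>0$. For small $k$, put $t=(1+u)/2$, which becomes uniform on $[0,1]$. Up to $O(k)$ one has $r=1$, $q=2t$, $\tilde u=t$, $g=2t(1-t)$, $j=0$ and $\beta=3$. Also $1-c=O(k^2)$. With $\zeta_0=i\omega/(1+i\omega)$, the leading terms are

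$$N\sim\tfrac35k|\zeta_0|^2,\quad Y_\perp\sim\tfrac13k\zeta_0,\quad Y_\parallel\to\zeta_0,\quad\langle g\rangle\to\tfrac13,\quad\langle ug_0\rangle\sim\tfrac k{15}.$$

These give the first claim, and analyticity at $k=0$.

For large $k$, the variable $y=k(1-u)$ becomes exponential with mean one, and

$$kq\to1,\quad k\tilde u\to1,\quad kg_0\to y,\quad 2kr\to1+y,\quad g\to\frac{2y}{1+y},\quad kj\to\int_0^\infty\frac{t(y+t)e^{-t}}{1+y+t}\,dt .$$

All these quantities are bounded by polynomials in $y$, so dominated convergence applies. Integrating at fixed $y+t$ gives

$$\langle kj\rangle\to1-G/2,\qquad\langle(1+y)kj\rangle\to(5-G)/3 .$$

Also $\langle g\rangle\to2-2G$, $c\to0$, $\beta/k\to1$ and $2k\omega\,\mathrm{Im}\,\zeta\to1+y$. Consequently

$$N\to2-\tfrac32G,\qquad Y_\perp,Y_\parallel\to1,\qquad 2k\omega\,\mathrm{Im}\,(N,\,Y_\perp,\,Y_\parallel)\to\big(\tfrac{5-G}3,\,3,\,0\big).$$

Insert these in $Z/\alpha=N/(4\beta\langle ug_0\rangle Y_\perp Y_\parallel^*)$, where $\beta\langle ug_0\rangle\to1$. ∎

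In particular, $\gamma$ vanishes at no more than finitely many temperatures.

**Theorem 2.** Fix $\omega$, $h_z$ and $D>c_1h_z^2$.

(a) For every $h_x>0$, the phase just below $T_c$ is $P_1$ and the phase near $T=0$ is $P_3$. The tilt in $P_3$ is nonzero except at finitely many temperatures, and

$$\theta\sim\frac{c_2\,h_xh_z}{\omega\,\big(D-c_1(h_z^2-h_x^2)\big)}\;T\qquad(T\to0).\tag{12}$$

(b) Define $T_*=\sup\{T:X>X_{13}\}$ and $h_c^2=\max_{T_*\le T<T_c}(X-h_z^2)$. Neither depends on $h_x$, and $\Gamma(T_*)h_z\le h_c<\infty$. For $h_x>h_c$, the phase that follows $P_1$ on cooling is $P_3$, entered at $T_*$. For all but finitely many $h_x\in(0,h_c)$, it is $P_2$.

(c) There is a constant $C(\omega)$ such that, if $D\ge C(\omega)(h_x^2+h_z^2)$, then $h_c=\Gamma(T_*)h_z\in(0,h_z)$ and the complete cooling sequence is

$$P_0\to P_1\to P_2\to P_3\quad(h_x<h_c),\qquad\qquad P_0\to P_1\to P_3\quad(h_x>h_c).$$

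Each boundary in (8) that is met is crossed transversally.

*Proof.* (a) By Lemma 6, $X\to0$ at $T_c$. As $T\to0$, one has $X\to D/c_1>h_z^2$ and $\Gamma\to0$. Equation (12) follows from $\sin2\theta=w/v$.

(b) By (a), $0<T_*<T_c$, and $X-h_z^2=\Gamma^2h_z^2$ at $T_*$. By analyticity, $X<X_{13}$ on $(T_*,T_c)$ except at finitely many points, and $X>X_{13}$ just below $T_*$. If $h_x>h_c$, then $X<X_{12}$ on $[T_*,T_c)$, which gives the first case.

If $h_x<h_c$, then $X-X_{12}$ first changes sign at a temperature above $T_*$. Each of the exceptional points can be that temperature for only one $h_x$. For all other $h_x$, the determinant $\Delta$ is positive where $\Theta$ changes sign. A complex pair of eigenvalues then crosses the imaginary axis, and $P_2$ follows.

(c) Lemma 6 gives $X=D(4k/9+O(k^2))$ and $\gamma/\kappa=O(k)$. Choose $k_0(\omega)$ so that on $(0,k_0]$ one has $dX/dk\ge D/3$, $0<\Gamma<1$ and $d\Gamma/dk$ bounded. For large $C$, the three functions $X-X_{12}$, $X-X_{23}$ and $X-X_{13}$ have positive derivatives on this interval. For $k\ge k_0$, $X/D$ is bounded below by a positive constant and $\Gamma$ is bounded above. Increasing $C$ therefore gives $X>X_{13}$, and hence $P_3$, for all such $k$.

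At $T_*$ one has $X-X_{12}=h_c^2-h_x^2$ and $X-X_{23}=(h_c-h_x)^2$. For $h_x>h_c$, the threshold $X_{13}$ is thus reached before $X_{12}$. For $h_x<h_c$, the threshold $X_{12}$ is reached first. There $\Theta=0<\Delta$, so $X<X_{23}$. The threshold $X_{23}$ is then crossed exactly once before $T_*$. ∎

### Nature of the transitions

The following statements concern the order parameters in the limit $\varepsilon\to0$.

The transition $P_0\to P_1$ is continuous, with $Q_y^2=m_0^2\sim5(T_c-T)$. The transitions $P_1\to P_2$ and $P_1\to P_3$ are discontinuous, since $|Q_y|$ drops from $m_0$ to zero.

By (9), the distribution of $\theta$ over many cycles in $P_2$ has density $\Omega/(2\pi|w-v\sin2\theta|)$. It is invariant under $\theta\to\pi/2-\theta$. Thus $|Q_x|$ and $|Q_z|$ have the *same distribution* throughout $P_2$, despite the anisotropy. The mean of $\cos^22\theta$ is $\Omega/(|w|+\Omega)$. With bars denoting averages over cycles, the Binder cumulant is

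$$U_z=1-\frac{\overline{Q_z^4}}{3\,\big(\overline{Q_z^2}\big)^2}=\frac23-\frac{\Omega}{3(|w|+\Omega)}.\tag{13}$$

At the transition $P_2\to P_3$, at a temperature $T_3$, this distribution concentrates on $|Q_x|=|Q_z|=m_0/\sqrt2$. That is also the limit from the locked side, so the transition is continuous and $U_z\to2/3$. At a transversal crossing, as in Theorem 2(c),

$$\Omega\propto(T-T_3)^{1/2}\ \text{ in }P_2,\qquad\qquad\frac\pi4-|\theta|\propto(T_3-T)^{1/2}\ \text{ in }P_3.\tag{14}$$

Hence $d|Q_x|/dT\to+\infty$ and $d|Q_z|/dT\to-\infty$ as $T$ rises to $T_3$.

### Comparison with the simulations

The simulations of [11] have six neighbours and finite amplitudes, so the comparison is qualitative. In their units the hypothesis of Theorem 2 reads $6JD>0.276\,h_{0z}^2$, which their parameters satisfy. The theory reproduces these observations:

- The first ordered phase is the off-axial one.
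- There are three transitions at small $x$-amplitude and two at larger amplitude.
- The transitions $P_0\to P_1$ and $P_2\to P_3$ are continuous, while those out of $P_1$ on cooling are discontinuous.
- At the third transition, $d|Q_x|/dT$ has a maximum and $d|Q_z|/dT$ has a minimum.

The theory changes the description of both planar phases. In $P_2$ the nonzero mean magnitudes of $Q_x$ and $Q_z$ come from a slow rotation. In $P_3$ the component $Q_x$ is not zero, although (12) makes it small at low temperatures. Both points could be tested on the nearest-neighbour lattice by recording the signed components of $\mathbf Q$ cycle by cycle.

## SUMMARY

For Metropolis dynamics at large coordination number, weak field and weak anisotropy, the multiple dynamic transitions are changes in the leading eigenvalue of one explicit $3\times3$ matrix. This gives the boundaries (8) at every frequency and every temperature below $T_c$, together with the multicritical point. It identifies the intermediate phase as a rotating one, and yields the tilt (12), the cumulant (13) and the exponents (14).

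The limits are taken in the order $K\to\infty$, $t\to\infty$, $\varepsilon\to0$. At fixed $\varepsilon$, windows of vanishing width around the boundaries remain unresolved, as does the shift of $T_c$ with amplitude. Re-entrance on cooling is excluded only under the condition of Theorem 2(c). For the nearest-neighbour cubic lattice, the rotating phase is a prediction and has not been proved.

## REFERENCES

1. B. K. Chakrabarti and M. Acharyya, Rev. Mod. Phys. **71** (1999) 847.
2. T. Tomé and M. J. de Oliveira, Phys. Rev. A **41** (1990) 4251.
3. R. A. Gallardo, O. Idigoras, P. Landeros and A. Berger, Phys. Rev. E **86** (2012) 051101.
4. R. Xu, F. Khodabandehlou and C. Maes, arXiv:2607.05130.
5. T. Yasui et al., Phys. Rev. E **66** (2002) 036123.
6. I. Junier and J. Kurchan, arXiv:cond-mat/0209231.
7. M. Pal et al., arXiv:2402.07505.
8. N. Fujiwara, T. Kobayashi and H. Fujisaka, Phys. Rev. E **75** (2007) 026202.
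9. N. del Ser, L. Heinen and A. Rosch, arXiv:2012.11548; C. P. Zelle, R. Daviet, A. Rosch and S. Diehl, arXiv:2304.09207.
10. M. Acharyya, arXiv:cond-mat/0310288.
11. M. Acharyya, arXiv:cond-mat/0508103.
12. O. Mallick and M. Acharyya, arXiv:2309.04127.
13. G. Giacomin, K. Pakdaman, X. Pellegrin and C. Poquet, SIAM J. Math. Anal. **44** (2012) 4165.
14. J. S. Liu, Stat. Comput. **6** (1996) 113; R. L. Smith and L. Tierney, *Exact transition probabilities for the independence Metropolis sampler*, technical report (1996).
15. D. Ruelle, *Elements of Differentiable Dynamics and Bifurcation Theory* (Academic Press, 1989); P. W. Bates, K. Lu and C. Zeng, Mem. Amer. Math. Soc. **135** (1998), no. 645, and Trans. Amer. Math. Soc. **352** (2000) 4641.
16. R. Adler, Proc. IRE **34** (1946) 351.
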